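\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title[Prescribing subgroups of square roots of $F$]{Prescribing subgroups of square roots of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\supp{\operatorname{supp}}
\newcommand\Homeo{\operatorname{Homeo}}

\begin{document}


\begin{abstract}
Koberda and Lodha proved that every marked, left orderable extension of a certain subgroup $P$ of Thompson's group $F$ embeds in a square root of $F$. We give a short and elementary proof of this theorem. The argument makes no use of $P$ and applies to every countable left orderable group: each generator of the group is obtained as a single explicit commutator. The same formula shows that $F$ has continuum many pairwise nonisomorphic square roots.
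\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Thompson's group $F$ consists of the increasing piecewise linear ($PL$) homeomorphisms of $I=[0,1]$ with dyadic breakpoints and with slopes that are powers of two. It has the presentation
\begin{equation}\label{eq:pres}
F\cong\form{A,B\mid [A,(AB)^{-k}B(AB)^k]\text{ for }k\in\{1,2\}},
\end{equation}
and the supports of $A$ and $B$ form a \emph{two--chain}, meaning that they are intervals $(a,c)$ and $(b,d)$ with $a<b<c<d$. Here, the support of a homeomorphism is the set of points it moves.

Following Koberda and Lodha~\cite{KL}, a group $\form{f,g}<\Homeo^+(I)$ is a \emph{square root of $F$} if the supports of $f$ and $g$ form a two--chain and $\form{f^2,g^2}\cong F$. We write $\mathcal S$ for the set of isomorphism classes of such groups.

Let $x_0=AB$ and $x_1=B$ be the usual generators of $F$, and let $P<F\times F$ be generated by $(x_0,x_1)$ and $(x_1,x_0)$. A \emph{marked extension} of $P$ is a group $\form{h_1,h_2}$ with a homomorphism to $P$ sending $h_1$ and $h_2$ to these two elements, in this order. The main theorem of~\cite{KL}, which was used there to answer questions of M. Brin, reads as follows:

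\begin{thm}[Koberda--Lodha, Theorem 1.5 of~\cite{KL}]\label{thm:KL}
Every marked, left orderable extension of $P$ embeds in some $G\in\mathcal S$.
\end{thm}

The purpose of this article is to give a simpler proof of Theorem~\ref{thm:KL}.

\subsection{Main results}
We fix the squares $f^2$ and $g^2$ in advance and vary only the choice of a root. It is then irrelevant which group the squares generate:

\begin{thm}\label{thm:main}
Let $A,B\in\Homeo^+(I)$ have supports forming a two--chain, and let $H$ be a countable left orderable group. Then there exist $f,g\in\Homeo^+(I)$, with the same supports as $A$ and $B$ respectively, such that $f^2=A$, $g^2=B$, and $H$ embeds in $\form{f,g}$.
\end{thm}

Taking $A$ and $B$ to be the generators in~\eqref{eq:pres}, we obtain:

\begin{cor}\label{cor:all}
Every countable left orderable group embeds in some $G\in\mathcal S$.
\end{cor}

A marked extension of $P$ is two--generated, so Theorem~\ref{thm:KL} is a special case of Corollary~\ref{cor:all}. The corollary cannot be extended to other groups, since every subgroup of a square root of $F$ is countable and left orderable.

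In applications one can now choose $H$ directly, without first placing it in an extension of $P$. For instance (cf. Corollaries 1.6--1.8 of~\cite{KL}):

\begin{cor}\label{cor:smooth}
Some $G\in\mathcal S$ contains a nonabelian free group, has no faithful $C^2$ action on $S^1$ or $\R$, and has no faithful $C^1$ or $PL$ action on $I$.
\end{cor}

The construction also recovers Theorem 1.9 of~\cite{KL} in a few lines:

\begin{thm}\label{thm:uncountable}
The set $\mathcal S$ has the cardinality of the continuum. In particular, some square roots of $F$ are not finitely presentable.
\end{thm}

\subsection{Notes and references}
\subsubsection{Remarks on the proof}
In~\cite{KL}, the overlap of the two supports is cut into sixteen intervals, and two elements are produced which act as the generators of $H$ on one of them. These elements also act nontrivially on three other regions, where the relations of $H$ have to be verified. This is the source of the group $P$. Identifying $P$ and $\form{f^2,g^2}$ takes three lemmas for recognizing $F$, which rest on the theorem that proper quotients of $F$ are abelian.

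In the proof below, $\form{f^2,g^2}=F$ holds by construction, and the generators of $H$ themselves belong to $\form{f,g}$. Thus no group has to be recognized and no relation has to be verified. The proof of Theorem~\ref{thm:KL} quotes only the standard generators of $F$ and the fact that countable left orderable groups act faithfully on the line. Both are also used in~\cite{KL}.

\subsubsection{Relation to earlier work}
The individual devices we use are known, and we prove each in the form needed. Lemma~\ref{lem:root} is the classical construction of roots. It appears as Lemma 4.1 of~\cite{KL}, where the freedom in choosing a root is used to build square roots of $\Z$, though not to prove Theorem~\ref{thm:KL}. The compression of intervals in Step 2 below follows Section 3 of Kim--Koberda--Lodha~\cite{KKL}, who embed every $n$--generated subgroup of $\Homeo^+(\R)$ in a chain group on $n+2$ intervals.

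Encoding a sequence in an infinite product of conjugates, and extracting its terms by commutators, is a trick found in various forms in the work of Anderson~\cite{Anderson}, Neumann--Neumann~\cite{NN}, Fisher~\cite{Fisher}, and Galvin~\cite{Galvin}. The version closest to ours is Construction 2.3 of Le Roux--Mann~\cite{LRM}. Our contribution is the observation that the infinite product can be stored in a square root of $B$, while $\form{A,B}$ already contains all the auxiliary elements that the trick requires.

\section{Square roots of $F$}\label{sec:roots}
After fixing conventions and proving one lemma, we establish Theorem~\ref{thm:main}.

\subsection{Conventions and standard facts}\label{subsec:facts}
We compose maps from right to left and write $[v,u]=vuv^{-1}u^{-1}$. For intervals, $J<J'$ means that every point of $J$ is less than every point of $J'$. If elements of $\Homeo^+(I)$ are supported in pairwise disjoint intervals, their possibly infinite \emph{product} is the map that agrees with each of them on its interval and is the identity elsewhere. It is an increasing bijection of $I$, hence a homeomorphism.

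Every countable left orderable group embeds in $\Homeo^+(\R)$ (Proposition 1.1.8 of~\cite{DNR}). It can therefore be realized as a subgroup of $\Homeo^+(I)$ supported in any given nonempty open interval.

The generators $A=x_0x_1^{-1}$ and $B=x_1$ of $F$ in~\eqref{eq:pres} are
\[
A(x)=\begin{cases}
x/2&\text{on }[0,\frac12],\\
2x-\frac34&\text{on }[\frac12,\frac34],\\
x&\text{on }[\frac34,1],
\end{cases}
\qquad
B(x)=\begin{cases}
x&\text{on }[0,\frac12],\\
x/2+\frac14&\text{on }[\frac12,\frac34],\\
x-\frac18&\text{on }[\frac34,\frac78],\\
2x-1&\text{on }[\frac78,1]
\end{cases}
\]
(see Corollary 2.6 and Theorem 3.4 of~\cite{CFP}). Their supports $(0,\frac34)$ and $(\frac12,1)$ form a two--chain, so Theorem~\ref{thm:main} does imply Corollary~\ref{cor:all}. We make no other use of these formulas.

\subsection{Prescribing a root on an interval}

\begin{lem}\label{lem:root}
Let $B\in\Homeo^+(I)$ have as its support an interval on which $B(x)>x$. Let $\theta\colon J\to J'$ be an increasing homeomorphism of compact intervals with $J<J'<B(J)$. Then $\theta$ extends to some $g\in\Homeo^+(I)$ with $g^2=B$ and $\supp g=\supp B$.
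\end{lem}

Such a $\theta$ exists whenever $J$ is a small interval about a point of $\supp B$. In particular, $B$ has a square root with the same support.

\begin{proof}
Let $x=\min J$ and $y=\min J'$. Since $J\subset[x,y)$ and $J'\subset[y,B(x))$, we may extend $\theta$ to a homeomorphism $[x,y]\to[y,B(x)]$. Set
\[
g=\theta\ \text{ on }[x,y],\qquad g=B\theta^{-1}\ \text{ on }[y,B(x)].
\]
This is an increasing homeomorphism $[x,B(x)]\to[y,B(y)]$ between two fundamental domains for $B$ on its support. Extend it to $\supp B$ by the rule $gB=Bg$, and by the identity to the rest of $I$. We have $g^2=B\theta^{-1}\theta=B$ on $[x,y]$, and $g^2=gB\theta^{-1}=Bg\theta^{-1}=B$ on $[y,B(x)]$. Since $g$ commutes with $B$, it follows that $g^2=B$ everywhere. In particular, $g$ moves every point of $\supp B$.
\end{proof}

\subsection{Building the square root}\label{subsec:building}
Let $A$ and $B$ be as in Theorem~\ref{thm:main}, with supports $(a,c)$ and $(b,d)$, where $a<b<c<d$. Inverting $f$ or $g$ does not change $\form{f,g}$, so we may assume that $A$ and $B$ move the points of their supports to the right.

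\smallskip
{\bf Step 1}: Let $u=[A,B]$. Since $B$ moves $c$, it does not preserve $\supp A$, and so $u\neq1$. Both maps fix $a$ and $d$, with $B$ the identity near $a$ and $A$ the identity near $d$. Hence $u$ is supported in a compact interval $L\subset(a,d)$. Choose a point $z$ moved by $u$, and let $K$ be the open interval between $z$ and $u(z)$. Then
\begin{equation}\label{eq:K}
K,\ u(K),\ u^2(K),\ \ldots\quad\text{are pairwise disjoint subintervals of }L.
\end{equation}

{\bf Step 2}: The point $r=B^{-1}(c)$ lies in $(b,c)$, so $r<A(r)<c=B(r)$. Choose a compact interval $J$, with $r$ in its interior, so small that
\[
J<A(J)<B(J).
\]
Fix $k$ large enough that $B^{-k}(L)\subset(a,c)$. As $m\to\infty$, the compact intervals $A^mB^{-k}(L)\subset(a,c)$ converge to $c$. Their images under $B^{-1}$ thus converge to $r$ without containing it. Setting $t_i=B^{-1}A^{m_i}B^{-k}$ for a sufficiently rapidly increasing sequence $(m_i)$, we get that
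\begin{equation}\label{eq:L}
t_1(L),\ t_2(L),\ t_3(L),\ \ldots\quad\text{are pairwise disjoint subintervals of }J.
\end{equation}

{\bf Step 3}: Let $h_1,h_2,\ldots\in\Homeo^+(I)$ be any sequence of maps supported in $K$. By~\eqref{eq:K} and~\eqref{eq:L}, we can form the products
\[
\phi_i=\prod_{n\geq0}u^nh_iu^{-n},\qquad \phi=\prod_{i\geq1}t_i\phi_it_i^{-1},
\]
which are supported in $L$ and in $J$ respectively. As $A\phi$ maps $J$ onto $A(J)$, Lemma~\ref{lem:root} gives a homeomorphism $g$ with
\[
g^2=B,\qquad \supp g=\supp B,\qquad g=A\phi\ \text{ on }J.
\]

\begin{prop}\label{prop:formula}
For every $i$, we have $h_i=[t_i^{-1}A^{-1}g\,t_i,\,u]$.
\end{prop}

\begin{proof}
Let $v=t_i^{-1}A^{-1}g\,t_i$. On $t_i(L)\subset J$ we have $A^{-1}g=\phi=t_i\phi_it_i^{-1}$, so $v$ agrees with $\phi_i$ on $L$. Thus $\phi_i^{-1}v$ fixes $\supp u$ pointwise and commutes with $u$, which gives $[v,u]=[\phi_i,u]$. Splitting off the factor $n=0$ of $\phi_i$ shows that $\phi_i=h_i\cdot u\phi_iu^{-1}$. Therefore
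\[
[v,u]=\phi_i\,(u\phi_iu^{-1})^{-1}=h_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realize $H$ as a group supported in $K$, and apply Step 3 to a sequence $h_1,h_2,\ldots$ generating it. By Lemma~\ref{lem:root}, there is a square root $f$ of $A$ with $\supp f=\supp A$. The elements $A$, $u$, and $t_i$ lie in $\form{A,B}=\form{f^2,g^2}$, so Proposition~\ref{prop:formula} shows that $H<\form{f,g}$.
\end{proof}

This completes the proofs of Corollary~\ref{cor:all} and Theorem~\ref{thm:KL} as well.

\subsection{Smoothability}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let ${\bf F_2}$ be the free group of rank two, and let $N$ be the group of upper unitriangular $5\times5$ integer matrices. Both are left orderable. The group $N$ is nilpotent, and none of its finite index subgroups is metabelian. Let $E$ be a nontrivial, finitely generated, perfect, left orderable group, which exists by~\cite{Bergman}. Apply Corollary~\ref{cor:all} to $H={\bf F_2}\times N\times E$.

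Nilpotent groups of orientation preserving $C^2$ diffeomorphisms of $S^1$ or $\R$ are metabelian~\cite{PT,FF}, so $N$ has no faithful $C^2$ action on either. Every nontrivial finitely generated group of orientation preserving $C^1$ diffeomorphisms of $I$ surjects onto $\Z$~\cite{Thurston}, so $E$ has no faithful $C^1$ action on $I$. Finally, the group of $PL$ homeomorphisms of $I$ does not contain ${\bf F_2}$~\cite{BS}.
\end{proof}

\section{Uncountability of $\mathcal S$}

We keep the notation of Subsection~\ref{subsec:building}, and use the fact that Steps 1 and 2 do not depend on the sequence $(h_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
Carry out Steps 1 and 2 once, for the inverses of the generators of $F$ in Subsection~\ref{subsec:facts}. Substituting $f^2$ for $A$ and $g^2$ for $B$ turns the commutator in Proposition~\ref{prop:formula} into a fixed word $w_i(f,g)$. Choose $h\neq1$ supported in $K$. Given a set $X$ of positive integers, put $h_i=h$ for $i\in X$ and $h_i=1$ otherwise. The construction yields a square root $G_X=\form{f,g_X}$ of $F$ such that
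\[
X=\{i\mid w_i(f,g_X)\neq1\}.
\]
A countable group has only countably many ordered pairs of elements, so it is isomorphic to $G_X$ for at most countably many $X$. Hence the groups $G_X$ fall into continuum many isomorphism classes. Up to isomorphism there are at most continuum many two--generated groups, and only countably many of them are finitely presentable.
\end{proof}

\end{document}
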